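\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Minimal diffeomorphisms with positive entropy]
{Analytic minimal diffeomorphisms with positive entropy over every irrational rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B05, 37A17, 37B40, 37C55}

\begin{abstract}
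Herman constructed a real-analytic minimal diffeomorphism with positive entropy, as a skew product over
a rotation whose angle is chosen by Baire category. We prove that his map is minimal for every irrational
angle. More generally, we classify the minimal sets, on compact homogeneous spaces, of all unbounded
continuous quasi-periodic $\SL(2,\R)$-cocycles not homotopic to a constant, and of all those with
positive exponent and non-resonant rotation number. We deduce that there are real-analytic $\Z^d$-actions
on a closed $5$-manifold whose non-trivial elements are all minimal and have the Kolmogorov property.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism of a compact metric space is minimal when all its orbits are dense, and it has positive
entropy when the number of distinguishable orbit segments grows exponentially. The usual source of
entropy is a horseshoe, and a horseshoe contains many closed invariant sets. It is therefore natural to ask
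when the two properties can hold together.

Symbolic dynamics imposes no obstruction. Answering a question of Parry, Hahn and Katznelson \cite{HK}
built minimal, uniquely ergodic subshifts with positive entropy. Lima \cite{L} extended their construction,
and one of Pavlov \cite{P}, to totally strictly ergodic $\Z^d$-actions. Rees \cite{Re} and
B\'eguin, Crovisier and Le Roux \cite{BCL} obtained examples among homeomorphisms of manifolds.

Herman raised the question for diffeomorphisms, see \cite[p.~141]{K}. Katok \cite{K} proved that there is no
example of class $C^{1+\varepsilon}$ on a surface. In higher dimension all the entropy of a smooth map may
be carried by a minimal Cantor set \cite{LT}, but it is much harder to make every orbit dense in the
manifold. The classical example is due to Herman \cite{H1}. Let $G=\SL(2,\R)$, let $\Gamma<G$ be a
cocompact lattice, let $\lambda>1$, and define on the closed $4$-manifold $\T\times G/\Gamma$ the real-analytic,
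volume-preserving diffeomorphism
\begin{equation}\label{herman}
F_\alpha(\theta,x)=\left(\theta+\alpha,\
\begin{pmatrix}\cos2\pi\theta&-\sin2\pi\theta\\ \sin2\pi\theta&\cos2\pi\theta\end{pmatrix}
\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}x\right).
\end{equation}
Herman showed that $F_\alpha$ has positive entropy, and that it is minimal for $\alpha$ in a residual set.
The argument proceeds by Baire category. It gives no information on a prescribed angle such as $\sqrt2$,
or on Lebesgue-typical angles, and to our knowledge these cases have remained open. We show that no
choice of angle is needed.

\begin{theorem}\label{thm 1}
For every irrational $\alpha$, every $\lambda>1$ and every cocompact lattice $\Gamma$, the diffeomorphism
$F_\alpha$ is totally minimal. Its topological entropy, and the entropy of the volume, are equal to
$2\log\frac{\lambda+\lambda^{-1}}2$.
\end{theorem}

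\noindent The new assertion is the minimality. Its proof uses neither the special form of the matrices nor
their smoothness. Let $\theta\mapsto\theta+\alpha$ be a minimal translation of $\T^\ell=\R^\ell/\Z^\ell$ and
let $A:\T^\ell\to G$ be continuous. Every action of $G$ on a compact space $X$ gives a skew product
$$F_A(\theta,x)=(\theta+\alpha,A(\theta)x).$$
We write $L(A)$ for the Lyapunov exponent of the cocycle $A$ and, when $A$ is homotopic to a constant,
$\rho(A)$ for its fibered rotation number. Definitions are recalled in Section \ref{section preliminaries}.

\begin{definition}\label{def twisting}
The cocycle $A$ is {\it twisting} if one of the following holds.
\begin{enumerate}[(a)]
\item $A$ is not homotopic to a constant, and its iterates are unbounded.
\item $A$ is homotopic to a constant, $L(A)>0$, and $2\rho(A)\notin\Z+\langle\Z^\ell,\alpha\rangle$.
\end{enumerate}
\end{definition}

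\begin{theorem}\label{thm 2}
Let $H$ be a connected Lie group and $\Gamma<H$ a cocompact lattice, and let $G$ act on $X=H/\Gamma$ through a
non-trivial continuous homomorphism $G\to H$. If $A$ is twisting, then the minimal sets of $F_A$ are exactly
the products $\T^\ell\times Y$, where $Y\subset X$ is a minimal set for $G$. In particular, $F_A$ is minimal
if and only if the $G$-action is.
\end{theorem}

Thus a single homeomorphism has the same minimal sets as the whole group $\T^\ell\times G$. For $H=G$,
this gives a complete answer in every non-trivial homotopy class, and a dynamical description of the
spectrum of Schr\"odinger operators with positive exponent.

\begin{corollary}\label{cor}
Let $X=G/\Gamma$ be compact.
\begin{enumerate}[\rm(i)]
\item If $A$ is not homotopic to a constant, then $F_A$ is minimal if and only if $A$ is not continuously
conjugate to a cocycle of rotations.
\item Let $v:\T^\ell\to\R$ be continuous and
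$A^E=\left(\begin{smallmatrix}E-v&-1\\1&0\end{smallmatrix}\right)$. Assume that $L(A^E)>0$ for all $E$ in the spectrum
$\Sigma$ of the associated Schr\"odinger operators. Then $F_{A^E}$ is minimal for all but countably many
$E\in\Sigma$, and for no $E\notin\Sigma$.
\end{enumerate}
\end{corollary}

\noindent Item (ii) applies to the supercritical almost Mathieu operator at every irrational frequency
\cite{H2}. It also shows that the condition on $\rho(A)$ in (b) cannot simply be removed. We do not decide
the case of non-uniformly hyperbolic cocycles with $2\rho(A)\in\Z+\langle\Z^\ell,\alpha\rangle$, which includes
the edges of spectral gaps.

All these maps have a rotation as a factor, so none of them is weakly mixing. An analytic time change of the
suspension removes this factor, together with every other factor of zero entropy.

\begin{theorem}\label{thm 3}
For every $h>0$ there is a real-analytic, volume-preserving flow $\Phi$ on a closed connected $5$-manifold such
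that, for every $\tau\neq0$, the map $\Phi^\tau$ is minimal and, with respect to the volume, is a
$K$-automorphism of entropy $h|\tau|$. Hence, for every $d\geq1$, this manifold carries a real-analytic,
volume-preserving $\Z^d$-action whose non-trivial elements are all minimal $K$-automorphisms.
\end{theorem}

\noindent In particular these maps are mixing of all orders and topologically mixing. We make no claim of
unique ergodicity.

The closest work we know after Herman's concerns the projective action of a cocycle, whose fibers are circles and
whose entropy is zero. Its minimality was proved by Bjerkl\"ov \cite{Bj} and J\"ager \cite{Ja} in
perturbative regimes, and by Avila and Krikorian \cite{AK} for monotonic cocycles of class $C^{1+\varepsilon}$.
The last paper also uses the degree to prove transitivity of the projective action.

Our argument has three steps. A winding argument shows that, in any ball of $\T^\ell$, arbitrarily long
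products of the cocycle return to a fixed compact subset of $G$. Moving the base point inside the ball then
makes such a product describe an arc of definite size, so every closed invariant set almost contains an arc in
a fiber. Finally, a bounded number of further iterates stretches this arc into a long piece of horocycle. The use
of generic base points is familiar from the theory of topological essential ranges (see \cite{HaK}), and the
last step is a standard device of homogeneous dynamics. The $K$-property comes from loops of stable and
unstable leaves, an idea that goes back to Brin \cite{Br}.

\section{Preliminaries}\label{section preliminaries}

Throughout, $\alpha\in\R^\ell$ defines a minimal translation of $\T^\ell$. Equivalently, the group
$\Omega=\Z\alpha+\Z^\ell$ is dense in $\R^\ell$. Lebesgue measure is denoted by $m$. Functions on $\T^\ell$ are
also regarded as periodic functions on $\R^\ell$, and a {\it ball} is an open ball of $\R^\ell$. Matrices carry the
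operator norm, and
$$u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad v_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.$$
The one-parameter unipotent subgroups of $G$ are the groups $\{\kappa u_s\kappa^{-1}\}_{s\in\R}$ with
$\kappa\in\SO(2)$.

\subsection{Cocycles}

The iterates $A_n$, $n\in\Z$, are defined by $A_1=A$ and
$$A_{n+j}(\theta)=A_j(\theta+n\alpha)A_n(\theta).$$
Put $a=\max_\theta\|A(\theta)\|$. The cocycle is {\it bounded} if $\sup_{n,\theta}\|A_n(\theta)\|<\infty$. Since
$A_j(\theta+n\alpha)=A_{n+j}(\theta)A_n(\theta)^{-1}$ and orbits are dense, an unbounded cocycle satisfies
$\sup_{n\in\Z}\|A_n(\theta)\|=\infty$ at every $\theta$.

The {\it Lyapunov exponent} $L(A)$ is the almost sure limit of $|n|^{-1}\log\|A_n(\theta)\|$ as $|n|\to\infty$. If
$L(A)>0$, Oseledets' theorem gives a measurable invariant splitting $\R^2=E^s_\theta\oplus E^u_\theta$. The first
line is exponentially contracted in the future, and the second in the past. Every twisting cocycle is unbounded.

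\subsection{Angles}

Identify $\R^2$ with $\C$. A real linear map has the form $\zeta\mapsto p\zeta+q\bar\zeta$, with norm $|p|+|q|$ and
determinant $|p|^2-|q|^2$. This defines functions $p,q$ on $G$, which satisfy
$$p(gh)=p(g)p(h)+q(g)\overline{q(h)},\qquad q(gh)=p(g)q(h)+q(g)\overline{p(h)},$$
as well as $p(g^{-1})=\overline{p(g)}$ and $q(g^{-1})=-q(g)$. Since $|q|<|p|$ on $G$,
\begin{equation}\label{near identity}
\left|\frac{p(hg)}{p(g)}-1\right|\leq\|h-I\|,\qquad \left|\frac{p(gh)}{p(g)}-1\right|\leq\|h-I\|.
\end{equation}
The function $z=q/p$ satisfies $|z|^2=1-|p|^{-2}$ and
\begin{equation}\label{z formulas}
z(gh)-z(h)=\frac{q(g)}{p(gh)p(h)},\qquad z(g^{-1})=-z(g)\,\frac{p(g)}{\overline{p(g)}}.
\end{equation}

Let $\widetilde G$ be the universal cover of $G$, and let $\omega:\widetilde G\to\R$ be the continuous argument of
$p$ that vanishes at the identity. The action of $G$ on half-lines lifts to an action $t\mapsto g\cdot t$ of
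$\widetilde G$ on angles $t\in\R$, which commutes with translation by $\pi$. The ratios $p(gh)/(p(g)p(h))$ and
$g(e^{it})/(p(g)e^{it})$ have positive real part. By connectedness,
\begin{equation}\label{quasimorphism}
|\omega(gh)-\omega(g)-\omega(h)|<\frac\pi2,\qquad |g\cdot t-t-\omega(g)|<\frac\pi2 .
\end{equation}

\subsection{Degree and rotation number}

Fix a lift $\widetilde A:\R^\ell\to\widetilde G$ of $A$, and for $n\geq0$ set
$$\widetilde A_n(\theta)=\widetilde A(\theta+(n-1)\alpha)\cdots\widetilde A(\theta),\qquad
\omega_n(\theta)=\omega\big(\widetilde A_n(\theta)\big).$$
By \eqref{quasimorphism},
\begin{equation}\label{almost additive}
|\omega_{n+j}(\theta)-\omega_j(\theta+n\alpha)-\omega_n(\theta)|<\frac\pi2 .
\end{equation}
The {\it degree} of $A$ is the vector $\deg A\in\Z^\ell$ such that
\begin{equation}\label{degree}
\omega_n(\theta+k)=\omega_n(\theta)+2\pi n\langle\deg A,k\rangle,\qquad k\in\Z^\ell .
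\end{equation}
It vanishes if and only if $A$ is homotopic to a constant. In that case $\widetilde A$ is periodic, and
$\omega_n/(2\pi n)$ converges uniformly to a constant $\rho(A)$, the {\it fibered rotation number} \cite{H2}.
Changing the lift adds an integer to $\rho(A)$.

A sequence of measurable functions $f_n$ on a probability space is {\it tight} if the measure of
$\{|f_n|>C\}$ tends to $0$ as $C\to\infty$, uniformly in $n$. We need the following result of
Schmidt \cite{S}; see also \cite{MoS}.

\begin{theorem}\label{schmidt}
Let $T$ be an ergodic automorphism of a standard probability space and $\varphi$ a real measurable function. If the
Birkhoff sums of $\varphi$ form a tight sequence, then $\varphi=\psi\circ T-\psi$ for some measurable $\psi$.
\end{theorem}

\subsection{Homogeneous spaces}

If $G/\Gamma$ is compact, every orbit of a one-parameter unipotent subgroup of $G$ is dense in it. This is
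Hedlund's theorem; see \cite{Fu}. It is the only fact from homogeneous dynamics used for Theorems \ref{thm 1}
and \ref{thm 3}.

For Theorem \ref{thm 2}, let $X=H/\Gamma$ be compact. Let $\mathcal Q$ be the set of probability measures on $X$
that are invariant and ergodic under some $\Ad$-unipotent one-parameter subgroup of $H$. For
$\mu\in\mathcal Q$, let $H_\mu$ be the identity component of the stabilizer of $\mu$ in $H$.

\begin{theorem}[Ratner \cite{Ra}, Mozes--Shah \cite{MS}]\label{ratner}
The support of each $\mu\in\mathcal Q$ is a closed orbit of $H_\mu$. The set $\mathcal Q$ is weak-$*$ compact. If
$\mu_i\to\mu$ in $\mathcal Q$, then there are $h_i\to e$ in $H$ such that $\supp\mu_i\subset h_i\supp\mu$ for all
large $i$.
\end{theorem}

\subsection{The Kolmogorov property}

A measure-preserving automorphism is a {\it $K$-automorphism} if its Pinsker $\sigma$-algebra, which is its
largest factor of zero entropy, is trivial. For a diffeomorphism, the {\it stable set} of a point consists
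of the points whose forward orbits approach its forward orbit exponentially fast. {\it Unstable sets} are the
stable sets of the inverse. The next statement is contained in \cite[Theorem B]{LY}.

\begin{theorem}\label{pinsker}
Consider a $C^2$ diffeomorphism of a closed manifold with an invariant probability measure. A bounded function that
is measurable for the Pinsker $\sigma$-algebra agrees almost everywhere with a function constant on stable sets, and
also with a function constant on unstable sets.
\end{theorem}

\section{Main Argument}

In this section $A$ is a twisting cocycle. We refer to the alternatives of Definition \ref{def twisting} as
cases (a) and (b).

\subsection{Winding}

\begin{definition}
The cocycle has {\it bounded winding} on a bounded set $\Lambda\subset\R^\ell$ if there is $C$ such that
$|\omega_n(\theta')-\omega_n(\theta)|\leq C$ whenever $n\geq0$, $k\in\Z^\ell$ and
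$\theta,\theta'\in\Lambda\cap(\Lambda-n\alpha+k)$.
\end{definition}

\noindent Each $\omega_n$ is bounded on $\Lambda$, so it suffices to check this for large $n$.

\begin{lemma}\label{winding}
In case {\rm(a)}, for each $v\in\Omega$,
\begin{equation}\label{linear growth}
\omega_n(\theta+v)-\omega_n(\theta)=2\pi n\langle\deg A,v\rangle+O(1)
\end{equation}
uniformly in $n\geq0$ and $\theta\in\R^\ell$, and $A$ has bounded winding on no ball. In case {\rm(b)}, $A$ has bounded
winding on no bounded set of positive measure.
\end{lemma}

\begin{proof}
Consider case (a). The vectors $v$ satisfying \eqref{linear growth} form a group, which contains $\Z^\ell$ by
\eqref{degree}. Expanding $\omega_{n+1}(\theta)$ in two ways by \eqref{almost additive}, we get
$$\omega_n(\theta+\alpha)-\omega_n(\theta)=\omega_1(\theta+n\alpha)-\omega_1(\theta)+O(1).$$
The function $\omega_1(\theta)-2\pi\langle\deg A,\theta\rangle$ is periodic, so the group also contains $\alpha$. This
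proves \eqref{linear growth}. Given a ball with center $\theta$, choose $v\in\Omega$ with
$\langle\deg A,v\rangle\neq0$ and $\theta+v$ in the ball. Letting $n\to\infty$ with $n\alpha\to0$ modulo $\Z^\ell$, we see
that the winding on this ball is not bounded.

Consider case (b), where the $\omega_n$ are periodic. Suppose that the winding is bounded on $\Lambda$, with
$m(\Lambda)>0$, and put $D^v_n(\theta)=\omega_n(\theta+v)-\omega_n(\theta)$.

For small $v$, the set $\Lambda\cap(\Lambda-v)$ has positive measure. Let $\Lambda^v$ be its projection to $\T^\ell$.
Then $|D_n^v(\theta)|\leq C$ whenever $\theta$ and $\theta+n\alpha$ lie in $\Lambda^v$. Given $\eta>0$, ergodicity
provides $J$ such that the sets $\Lambda^v-j\alpha$, $0\leq j\leq J$, cover $\T^\ell$ up to measure $\eta$. Let $n\geq J$.
For $\theta$ outside a set of measure $2\eta$, there are $j,j'\in[0,J]$ such that $\theta+j\alpha$ and
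$\theta+(n+j')\alpha$ lie in $\Lambda^v$. By \eqref{almost additive},
$$D^v_n(\theta)=D^v_{n+j'-j}(\theta+j\alpha)+O_J(1)=O_J(1).$$
Hence $(D^v_n)_{n\geq0}$ is tight for all small $v$. The vectors $v$ with this property form a group, so all
vectors have it.

By Fubini's theorem and dominated convergence, the functions $\omega_n(\theta')-\omega_n(\theta)$ are tight on
$\T^\ell\times\T^\ell$. If $c_n$ is a median of $\omega_n$, then
$$m\{|\omega_n-c_n|>t\}\leq2\,(m\times m)\{|\omega_n(\theta')-\omega_n(\theta)|>t\},$$
so $(\omega_n-c_n)_{n\ge0}$ is tight. Choose $t$ for which the left side is less than $1/3$ for all $n$.
Evaluating \eqref{almost additive} at a point where its three terms are within $t$ of their medians, we find that
$c_{n+j}-c_n-c_j$ is bounded. Therefore $c_n$ stays at bounded distance from a linear function of $n$, whose slope must be
$2\pi\rho$, where $\rho=\rho(A)$. We conclude that $(\omega_n-2\pi\rho n)_{n\ge0}$ is tight.

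Let $\xi(\theta)\in[0,\pi)$ be the angle of $E^u_\theta$, and put
$$\varphi(\theta)=\widetilde A(\theta)\cdot\xi(\theta)-\xi(\theta)-2\pi\rho .$$
We have $\widetilde A(\theta)\cdot\xi(\theta)\equiv\xi(\theta+\alpha)$ modulo $\pi$, so the $n$-th Birkhoff sum of $\varphi$ is
$$\widetilde A_n(\theta)\cdot\xi(\theta)-\xi(\theta)-2\pi\rho n=\omega_n(\theta)-2\pi\rho n+O(1).$$
By Theorem \ref{schmidt}, $\varphi(\theta)=\psi(\theta+\alpha)-\psi(\theta)$ for a measurable $\psi$. Then
$e^{2i(\xi-\psi)}$ is an eigenfunction of the translation, with eigenvalue $e^{4\pi i\rho}$. This forces
$2\rho\in\Z+\langle\Z^\ell,\alpha\rangle$, a contradiction.
\end{proof}

\subsection{Bounded returns}

When $L(A)>0$, the products $A_n(\theta)$ tend to infinity for almost every $\theta$. The key observation is that
winding nevertheless forces long bounded products to occur in every ball.

\begin{proposition}\label{returns}
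There is $C_0$ such that, for every ball $V$ and every $n_0$, we can find $\theta\in V$ and $n\in\Z$ with $|n|\geq n_0$
and $\|A_n(\theta)\|\leq C_0$.
\end{proposition}

\begin{proof}
Consider the closed sets
$$P_C=\bigcap_{n_0\ge1}\overline{\{\theta\in\T^\ell\,;\,\|A_n(\theta)\|\leq C\text{ for some }|n|\geq n_0\}}.$$
We have $P_C\pm\alpha\subset P_{a^2C}$. If some $P_C$ has non-empty interior, then finitely many of its translates by
multiples of $\alpha$ cover $\T^\ell$. In that case $P_{C_0}=\T^\ell$ for some $C_0$, as required.

Suppose instead that every $P_C$ is nowhere dense. By Baire's theorem, some $\theta_0$ lies outside the invariant set
$\bigcup_CP_C$. This means that, for every $\theta_1\in\theta_0+\Omega$,
\begin{equation}\label{escape}
\|A_n(\theta)\|\to\infty\quad\text{as }(\theta,|n|)\to(\theta_1,\infty).
\end{equation}

Put $z_n=z\circ A_n$. By \eqref{z formulas} and the inequality $|p(g)|\geq\|g\|/2$,
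$$|z_{n+1}(\theta)-z_n(\theta)|\leq4a^2\|A_n(\theta)\|^{-2},\qquad n\in\Z .$$
Choose a ball $V$ centered at $\theta_0$ and $n_0\ge1$ such that, for $\theta\in V$ and $|n|\geq n_0$, the right side is
at most $1/4$ and $|z_n(\theta)|\geq1/2$. Start with any continuous arguments of $z_{n_0}$ and $z_{-n_0}$ on $V$. We then
obtain inductively continuous arguments $\Theta_n:V\to\R$ of $z_n$, for all $|n|\geq n_0$, such that
\begin{equation}\label{slow turning}
|\Theta_{n+1}(\theta)-\Theta_n(\theta)|\leq C_1\|A_n(\theta)\|^{-2}
\end{equation}
whenever both functions are defined. Here $C_1$ depends only on $a$.

Since $A_{-n}(\theta+n\alpha)=A_n(\theta)^{-1}$, formula \eqref{z formulas} gives
$z_{-n}(\theta+n\alpha)=-z_n(\theta)e^{2i\omega_n(\theta)}$. Hence, for $n\geq n_0$ and $k\in\Z^\ell$, the continuous function
\begin{equation}\label{constant function}
2\omega_n(\theta)+\Theta_n(\theta)-\Theta_{-n}(\theta+n\alpha-k)
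\end{equation}
takes values in $\pi+2\pi\Z$. It is therefore constant on the convex set $V\cap(V-n\alpha+k)$.

In case (b), the bounds \eqref{slow turning} are summable for almost every $\theta\in V$. For large $C$, the set
$\Lambda=\{\theta\in V\,;\,\sup_{|n|\ge n_0}|\Theta_n(\theta)|\leq C\}$ thus has positive measure. As \eqref{constant function} is
constant, $A$ has bounded winding on $\Lambda$. This contradicts Lemma \ref{winding}.

In case (a), \eqref{escape} and \eqref{slow turning} show that $\Theta_n(\theta)/n\to0$ as
$(\theta,|n|)\to(\theta_1,\infty)$, for every $\theta_1\in V\cap(\theta_0+\Omega)$. Choose $v\in\Omega$ with
$\theta_0+v\in V$ and $\langle\deg A,v\rangle\neq0$. Choose also $n_i\to\infty$ and $k_i\in\Z^\ell$ with $n_i\alpha-k_i\to0$.
Comparing the values of \eqref{constant function} at $\theta_0$ and at $\theta_0+v$, we obtain
$$\omega_{n_i}(\theta_0+v)-\omega_{n_i}(\theta_0)=o(n_i).$$
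This contradicts \eqref{linear growth}.
\end{proof}

These long bounded products vary by a definite amount over any ball.

\begin{lemma}\label{variation}
Given a ball $V$ and $C>0$, the following holds when $|n|$ is large enough. If $\theta\in V$ and
$\|A_n(\theta)\|\leq C$, then $\|A_n(\theta')A_n(\theta)^{-1}-I\|\geq1/2$ for some $\theta'\in V$.
\end{lemma}

\begin{proof}
In case (b), take a point $\theta'\in V$ with $\|A_n(\theta')\|\to\infty$ as $|n|\to\infty$.

In case (a), suppose that the conclusion fails for $n$. By \eqref{near identity}, any continuous argument of
$p\circ A_n$ varies by less than $\pi$ on $V$. One such argument is $\omega_n$ if $n>0$, and
$-\omega_{|n|}(\,\cdot\,+n\alpha)$ if $n<0$. By \eqref{linear growth}, applied to a fixed small $v\in\Omega$ with
$\langle\deg A,v\rangle\neq0$, this can only happen for bounded $|n|$.
\end{proof}

\subsection{Expansion}

\begin{proposition}\label{expansion}
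There is $\theta_*\in\T^\ell$ with the following property. If $w$ is a vector in a finite-dimensional real
representation of $G$ and $\{A_n(\theta_*)w\,;\,n\in\Z\}$ is bounded, then $w$ is fixed by $G$.
\end{proposition}

\begin{proof}
{\it Step 1: vectors of $\R^2$.} Let $B_C$ be the closed set of points $\theta$ for which some unit vector $e\in\R^2$
satisfies $\sup_n|A_n(\theta)e|\leq C$. We have $B_C\pm\alpha\subset B_{aC}$. If some $B_C$ has non-empty interior, it follows
that $B_{C'}=\T^\ell$ for some $C'$. As $A$ is unbounded, the vectors with bounded orbit then form exactly one line over
each $\theta$. This invariant line field has closed graph, so it is continuous.

Let $\xi:\R^\ell\to\R$ be a continuous choice of its angle. The functions
$\widetilde A_n(\theta)\cdot\xi(\theta)-\xi(\theta+n\alpha-k)$ take values in $\pi\Z$, so they do not depend on $\theta$. By
\eqref{quasimorphism}, $A$ has bounded winding on every ball, contradicting Lemma \ref{winding}. Therefore all $B_C$ are
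nowhere dense, and we fix $\theta_*$ outside their union. From now on, a vector is called bounded if its orbit under
$(A_n(\theta_*))_{n\in\Z}$ is bounded. No non-zero vector of $\R^2$ is bounded.

\smallskip
{\it Step 2: binary forms.} Representations of $G$ are completely reducible, and the non-trivial irreducible ones are the
symmetric powers $\mathrm{Sym}^D(\R^2)$, $D\geq1$. So it suffices to exclude a bounded $w\neq0$ in such a space. We claim that
such a $w$ is a multiple of $(ef)^{D/2}$, for a basis $e,f$ of $\R^2$.

Write $w$ as a multiple of a product $e_1\cdots e_D$ of unit vectors of $\C^2$. Then $|gw|$ is comparable to
$\prod|ge_i|$, uniformly in $g\in G$. Two non-proportional factors form a basis of $\C^2$. Hence there is $c>0$ such that,
for each $g$, at most one factor $e$ (up to proportionality) satisfies $|ge|<c\|g\|$. Call it exceptional. It is
proportional to a real vector, because $\bar e$ is also a factor and $|g\bar e|=|ge|$.

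If $g=A_n(\theta_*)$ has large norm, an exceptional factor $e$ must exist, since $gw$ is bounded. If $j$ is its multiplicity,
then $|ge|^j\|g\|^{D-j}$ is bounded. So $|ge|$ is bounded and, as $|ge|\geq\|g\|^{-1}$, we have $j\geq D/2$. If the same factor
were exceptional at all times of large norm, it would be a bounded vector, contrary to Step 1. Thus two different real factors
have multiplicity at least $D/2$. This proves the claim.

It follows that $ef\in\mathrm{Sym}^2(\R^2)$ is bounded. Moreover, $\{\R e,\R f\}$ is the only pair of distinct lines with this
property. Indeed, a second pair would give a bounded form $efe'f'$ with at least three non-proportional factors, contrary
to the claim.

\smallskip
{\it Step 3: pairs of lines.} Conjugating $A$ by a constant matrix changes the $\omega_n$ by a bounded amount, so we may
assume that $e,f$ is the standard basis. Put $Y=\mathrm{diag}(1,-1)$. A matrix with eigenvalues $\pm1$ and eigenvectors $e',f'$ is
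bounded for the action by conjugation exactly when $e'f'$ is bounded. By Step 2, the only such matrices are $\pm Y$.

Let $\mathcal Y$ be the closure of
$$\{(\theta_*+n\alpha,\,A_n(\theta_*)YA_n(\theta_*)^{-1})\,;\,n\in\Z\}.$$
This set is compact and invariant, it projects onto $\T^\ell$, and its fiber over $\theta_*$ is contained in $\{\pm Y\}$. Over a
small ball $V$ around $\theta_*$, every matrix in $\mathcal Y$ therefore has the form $\pm hYh^{-1}$ with $h$ close to $I$.
Consequently, for $\theta\in V\cap(V-n\alpha+k)$,
$$A_n(\theta)=h'gh^{-1},$$
where $h,h'$ are close to $I$ and $gYg^{-1}=\pm Y$. The matrix $g$ is diagonal or antidiagonal, so $p(g)$ is real or purely
imaginary. If $V$ is small enough, \eqref{near identity} shows that $\omega_n$ stays within $\pi/8$ of $\frac\pi2\Z$ on the convex
set $V\cap(V-n\alpha+k)$. Hence it varies by at most $\pi/4$ there. So $A$ has bounded winding on $V$, contradicting
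Lemma \ref{winding}.
\end{proof}

\subsection{Horocycles in invariant sets}

We first record that a small arc, once stretched, follows a long horocycle.

\begin{lemma}\label{stretch}
Let $S>0$ and $0<\delta\leq1/4$. Let $\gamma:[0,1]\to G$ be a path with $\gamma(0)=I$ and $\|\gamma(t)-I\|\leq\delta$ for all $t$.
Assume that $h\in G$ satisfies $\|h\gamma(1)h^{-1}\|>4S+2$. Then there are $\kappa\in\SO(2)$ and $h'\in G$ such that, for every
$s\in[-S,S]$, we can find $t\in[0,1]$ and $g\in G$ with
$$h\gamma(t)=g\,\kappa u_sh',\qquad\|g-I\|\leq3\delta .$$
\end{lemma}

\begin{proof}
Write $h=\kappa\Delta\kappa'$, with $\kappa,\kappa'\in\SO(2)$ and $\Delta=\mathrm{diag}(\|h\|,\|h\|^{-1})$. There is a continuous
factorization
$$\kappa'\gamma(t)\kappa'^{-1}=\begin{pmatrix}b_1(t)&0\\b_2(t)&1/b_1(t)\end{pmatrix}u_{\sigma(t)},$$
with $|b_1-1|\leq\delta$, $|b_2|\leq\delta$ and $\sigma(0)=0$. Conjugation by $\Delta$ divides $b_2$ by $\|h\|^2$, and it replaces
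$\sigma(t)$ by $s(t)=\|h\|^2\sigma(t)$. Thus
$$h\gamma(t)=g(t)\,\kappa u_{s(t)}\Delta\kappa',\qquad\|g(t)-I\|\leq3\delta .$$
In particular $\|h\gamma(1)h^{-1}\|\leq2(1+|s(1)|)$, so $|s(1)|>2S$. The range of $s(\cdot)$ therefore contains an interval
$[s_0-S,s_0+S]$. Take $h'=u_{s_0}\Delta\kappa'$.
\end{proof}

\begin{proposition}\label{horocycle}
Let $G$ act continuously on a compact metric space $X$, and let $K\subset\T^\ell\times X$ be non-empty, closed and
$F_A$-invariant. Then some fiber $K_\theta=\{x\,;\,(\theta,x)\in K\}$ contains a whole orbit of a one-parameter unipotent
subgroup of $G$.
\end{proposition}

\begin{proof}
By compactness, it is enough to find, for given $\varepsilon,S>0$, a point $(\bar\theta,y)\in\T^\ell\times X$ and
$\kappa\in\SO(2)$ such that
\begin{equation}\label{goal}
\dist\big((\bar\theta,\kappa u_sy),K\big)<\varepsilon\qquad\text{for all }|s|\leq S .
\end{equation}

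Since the translation is minimal, every fiber of $K$ is non-empty. The map $\theta\mapsto K_\theta$ is upper semicontinuous, so by
Fort's theorem \cite{Fo} it has a point of continuity $\theta_0$ for the Hausdorff metric. Fix $x_0\in K_{\theta_0}$. Then
\begin{equation}\label{continuity}
\dist(x_0,K_\theta)\to0\quad\text{as }\theta\to\theta_0 .
\end{equation}

Choose $\delta\leq1/4$ such that every $g\in G$ with $\|g-I\|\leq3\delta$ moves the points of $X$ by less than $\varepsilon/2$.
The compact set $\mathcal S=\{g\in G\,;\,\|g-I\|=\delta\}$ contains no scalar matrix. By Proposition \ref{expansion}, the sequence
$A_j(\theta_*)gA_j(\theta_*)^{-1}$, $j\in\Z$, is unbounded for each $g\in\mathcal S$. By compactness, there are an integer $J$ and a
neighborhood $W$ of $\theta_*$ such that
\begin{equation}\label{window}
\max_{|j|\leq J}\|A_j(\theta)gA_j(\theta)^{-1}\|>4S+2\qquad\text{for all }\theta\in W,\ g\in\mathcal S .
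\end{equation}
Increasing $J$, we may assume that every forward orbit of the translation enters $W$ within $J$ steps.

Now let $V$ be a ball centered at $\theta_0$, whose radius will be fixed at the end. Proposition \ref{returns} gives
$\theta_1\in V$ and $n$, with $|n|$ as large as we wish, such that $\|A_n(\theta_1)\|\leq C_0$. After adding to $n$ an integer in
$[0,J]$, we have
$$\theta_0+n\alpha\in W,\qquad\|A_n(\theta_1)\|\leq C_0a^J .$$
By Lemma \ref{variation}, there is a segment $\theta(t)\in V$, $0\leq t\leq1$, starting at $\theta_1$, such that the path
$$\gamma(t)=A_n(\theta(t))A_n(\theta_1)^{-1}$$
first reaches $\mathcal S$ at $t=1$. By \eqref{window}, there is $|j|\leq J$ such that Lemma \ref{stretch} applies to $\gamma$ and
$h=A_j(\theta_0+n\alpha)$. With $\kappa$ and $h'$ given by that lemma, put
$$\bar\theta=\theta_0+(n+j)\alpha,\qquad y=h'A_n(\theta_1)x_0 .$$

Let $|s|\leq S$. By Lemma \ref{stretch} and the choice of $\delta$, there is $t$ such that $\kappa u_sy$ is within $\varepsilon/2$ of
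$hA_n(\theta(t))x_0$. Let $x$ be a point of $K_{\theta(t)}$ nearest to $x_0$. Then $K$ contains
$$F_A^{n+j}(\theta(t),x)=\Big(\theta(t)+(n+j)\alpha,\ A_j(\theta(t)+n\alpha)\,A_n(\theta(t))\,x\Big).$$
Here $|j|\leq J$ and $\|A_n(\theta(t))\|\leq2C_0a^J$, and these bounds depend neither on $V$ nor on $n$. By \eqref{continuity} and
uniform continuity, this point is within $\varepsilon/2$ of $(\bar\theta,hA_n(\theta(t))x_0)$ as soon as the radius of $V$ is small
enough. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm 1}}

The cocycle $A$ in \eqref{herman} has degree one. Herman proved that $L(A)\geq\log\frac{\lambda+\lambda^{-1}}2>0$
\cite{H1,H2}, and equality holds by \cite{AB}. So $A$ is twisting.

Let $K$ be a non-empty closed invariant set. By Proposition \ref{horocycle} and Hedlund's theorem, $K_\theta=G/\Gamma$ for some
$\theta$. The same then holds over the dense set $\theta+\Z\alpha$, so $K$ is the whole manifold. Thus $F_\alpha$ is minimal. A minimal
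homeomorphism of a compact connected space is totally minimal.

In the frame formed by $\partial_\theta$ and the right-invariant vector fields, the derivative of $F_\alpha$ is block triangular,
with diagonal blocks $1$ and $\Ad A(\theta)$. Every invariant probability measure projects to $m$, so its Lyapunov exponents are
$2L(A),0,0,-2L(A)$. By Ruelle's inequality its entropy is at most $2L(A)$, and by Pesin's formula the volume attains this value.
The variational principle completes the proof.

\section{Proof of Theorems \ref{thm 2} and \ref{thm 3}}

\subsection{Proof of Theorem \ref{thm 2}}

Let $K$ be a non-empty closed $F_A$-invariant set. It suffices to show that $K$ contains $\T^\ell\times Y$, for some non-empty
closed $G$-invariant set $Y$. Indeed, such products are $F_A$-invariant, and $Y$ can then be taken minimal for $G$.

Let $\mathcal Z$ be the set of pairs $(\theta,\mu)\in\T^\ell\times\mathcal Q$ such that $\supp\mu\subset K_\theta$ and $\mu$ is
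invariant under some one-parameter unipotent subgroup of $G$. These subgroups are $\Ad$-unipotent in $H$. The closure of the orbit
given by Proposition \ref{horocycle} carries an ergodic measure, so $\mathcal Z$ is non-empty. It is compact, because $\mathcal Q$ and
$\SO(2)$ are compact. It is also invariant under $(\theta,\mu)\mapsto(\theta+\alpha,A(\theta)\mu)$.

Among the elements of $\mathcal Z$, consider those for which $D=\dim\supp\mu$ is largest. By Theorem \ref{ratner} they form a closed
invariant set, which therefore projects onto $\T^\ell$. Fix one of the form $(\theta_*,\mu)$, with $\theta_*$ as in Proposition
\ref{expansion}.

For $\nu\in\mathcal Q$ with $D$-dimensional support, let $\mathfrak h_\nu\subset\mathfrak h$ be the Lie algebras of $H_\nu\subset H$.
The group $H_\nu$ contains a lattice, so it is unimodular. Hence the density $\nu$ takes a constant value on the field of
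$D$-vectors that an element of $\bigwedge^D\mathfrak h_\nu$ defines along $\supp\nu$. Let
$w_\nu\in\bigwedge^D\mathfrak h_\nu\subset\bigwedge^D\mathfrak h$ be the element, unique up to sign, for which this value is $1$. By
construction,
$$w_{h\nu}=\pm\Ad(h)w_\nu,\qquad h\in H .$$

We claim that $\Ad(A_n(\theta_*))w_\mu$ is bounded. From any sequence of integers, extract a subsequence $(n_i)$ such that
$\theta_*+n_i\alpha$ converges and $\mu_i=A_{n_i}(\theta_*)\mu$ converges to some $\nu$. The support of $\nu$ has dimension $D$. By
Theorem \ref{ratner}, $\supp\mu_i\subset h_i\supp\nu$ for large $i$, with $h_i\to e$. Both sides are closed connected
$D$-dimensional manifolds, so they are equal. Comparing their tangent spaces gives $H_{\mu_i}=H_{h_i\nu}$, and hence $\mu_i=h_i\nu$.
Therefore
$$\Ad(A_{n_i}(\theta_*))w_\mu=\pm\Ad(h_i)w_\nu$$
is bounded. This proves the claim.

By Proposition \ref{expansion}, $G$ fixes $w_\mu$, so it normalizes $H_\mu$. The preimage of $H_\mu$ in $G$ is then a closed normal
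subgroup containing a one-parameter unipotent subgroup, and so it is all of $G$. Thus $Y=\supp\mu$ is $G$-invariant. Since
$Y\subset K_{\theta_*}$, we get $Y\subset K_{\theta_*+n\alpha}$ for every $n$. As $K$ is closed, $\T^\ell\times Y\subset K$.

\subsection{Proof of Corollary \ref{cor}}

Over a minimal base, a continuous cocycle is bounded if and only if $B(\theta+\alpha)^{-1}A(\theta)B(\theta)\in\SO(2)$ for some
continuous $B:\T^\ell\to G$; see \cite{CNP}. In that case the circles $B(\theta)\SO(2)x_0$, for a fixed $x_0\in X$, are the fibers of a
proper closed invariant set. Otherwise the cocycle in (i) is twisting, and Theorem \ref{thm 2} applies.

For (ii), recall that $2\rho(A^E)=1-N(E)$, where $N$ is the integrated density of states \cite{DS}, and that $\Sigma$ is the support of
$dN$ \cite{AS}. Hence $N$ takes each value at most twice on $\Sigma$, and $A^E$ is twisting for all but countably many $E\in\Sigma$.

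If $E\notin\Sigma$, the cocycle is uniformly hyperbolic \cite{Jo}, so the splitting $E^s_\theta\oplus E^u_\theta$ is defined everywhere
and is continuous. Let $Z\subset X$ be a compact orbit of the full diagonal subgroup, and let $B_\theta\in G$ send the coordinate axes
to $E^s_\theta$ and $E^u_\theta$. The one-dimensional sets $B_\theta Z$ do not depend on the choice of $B_\theta$, and they are the fibers
of a proper closed invariant set.

\subsection{Proof of Theorem \ref{thm 3}}

Fix an irrational $\alpha$. Let $F=F_\alpha$ act on $N=\T\times X$, where $X=G/\Gamma$, and let $A$ be the cocycle in \eqref{herman}.
Given a positive real-analytic function $r$ on $N$, let $M_r$ be the quotient of $N\times\R$ by
$$F_r(y,t)=(F(y),t-r(y)).$$
This is a closed connected real-analytic $5$-manifold. Translation in $t$ defines on it a real-analytic, volume-preserving flow $\Phi$,
which is minimal by Theorem \ref{thm 1}. We will choose $r$ so that every $\Phi^\tau$, $\tau\neq0$, is a $K$-automorphism.

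\smallskip
{\it Step 1: stable and unstable moves.} Choose measurably, for almost every $\theta$, a matrix $B_\theta\in G$ whose first column lies in
$E^s_\theta$ and whose second column lies in $E^u_\theta$. If $g=B_\theta u_sB_\theta^{-1}$, then $A_n(\theta)gA_n(\theta)^{-1}\to I$
exponentially fast as $n\to+\infty$. In this case we put
$$\Delta_g(x)=\sum_{n\geq0}\big[r(F^n(\theta,gx))-r(F^n(\theta,x))\big].$$
If $g=B_\theta v_sB_\theta^{-1}$, the same convergence holds as $n\to-\infty$, and we put
$$\Delta_g(x)=-\sum_{n<0}\big[r(F^n(\theta,gx))-r(F^n(\theta,x))\big].$$
For fixed $\theta$, these series converge uniformly in $x$ for every $r\in C^1(N)$, and they depend linearly and continuously on
$r\in C^1(N)$. For fixed $s$, the {\it move}
$$(\theta,x,t)\mapsto(\theta,gx,t+\Delta_g(x))$$
preserves the volume of $N\times\R$. In the first case, the $F_r$-orbits of a point and of its image approach each other exponentially
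in the future. So the two points project to the same stable set of $\Phi^\tau$, for each $\tau>0$. In the second case they project to the
same unstable set.

We also note that $F$ is ergodic. A bounded $F$-invariant function $f$ is measurable for the Pinsker $\sigma$-algebra. By Theorem
\ref{pinsker}, for almost every $\theta$, the function $f(\theta,\cdot)$ is invariant under $B_\theta u_sB_\theta^{-1}$ and
$B_\theta v_sB_\theta^{-1}$ for all rational $s$. These matrices generate a dense subgroup of $G$. So $f$ depends only on $\theta$, and it is
therefore constant.

\smallskip
{\it Step 2: a closed loop.} Starting from $g_0=I$, multiply successively on the left by $u_1,v_{-1},u_1,v_1,u_{-1},v_1$. The resulting
matrices $g_1,\dots,g_6$ are
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\ \begin{pmatrix}1&1\\-1&0\end{pmatrix},\ \begin{pmatrix}0&1\\-1&0\end{pmatrix},\
\begin{pmatrix}0&1\\-1&1\end{pmatrix},\ \begin{pmatrix}1&0\\-1&1\end{pmatrix},\ \begin{pmatrix}1&0\\0&1\end{pmatrix}.$$
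The composition of the six corresponding moves thus has the form
$$(\theta,x,t)\mapsto(\theta,x,t+c_r(\theta,x)),$$
where $c_r(\theta,\cdot)$ is continuous. We claim that, for some real-analytic $r$, the function $c_r(\theta,\cdot)$ is non-constant for a set
of $\theta$ of positive measure.

Suppose not. There is a countable set of real-analytic functions that is dense in $C^1(N)$. Hence we can fix a single $\theta$ such that
$c_r(\theta,\cdot)$ is constant for every $r\in C^1(N)$. Take $r(\theta',x)=\chi(\theta')\psi(x)$, where $\psi\in C^1(X)$ and
$\chi:\T\to[0,1]$ is smooth with $\chi(\theta)=1$. Each term of the series above compares two points of the same fiber, so the terms are
dominated by a summable sequence that does not depend on $\chi$. When the support of $\chi$ shrinks to $\{\theta\}$, only the terms with
$n=0$ survive. It follows that
$$x\longmapsto\sum_{j=0}^5(-1)^{j+1}\psi\big(B_\theta g_jB_\theta^{-1}x\big)$$
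is constant. Its integral is zero, so it vanishes identically.

None of $g_1,\dots,g_5$ is central in $G$, so almost every $x\in X$ is moved by all five matrices $B_\theta g_jB_\theta^{-1}$. Fix such an
$x$, and choose $\psi$ equal to $1$ at $x$ and to $0$ at its five images. The sum is then $-1$ at $x$. This contradiction proves the claim.

Fix $r$ as in the claim. Adding a constant to $r$ does not change $c_r$, so we may assume that $r>0$.

\smallskip
{\it Step 3: the $K$-property.} Let $\tau\neq0$. Let $f$ be a bounded function on $M_r$ that is measurable for the Pinsker $\sigma$-algebra of
$\Phi^\tau$, and lift it to $N\times\R$. By Theorem \ref{pinsker}, $f$ is invariant almost everywhere under each of the six moves. Hence, for
almost every $y\in N$, the number $c_r(y)$ belongs to the closed subgroup
$$P(y)=\{c\in\R\,;\,f(y,t+c)=f(y,t)\text{ for almost every }t\}.$$
Since $f\circ F_r=f$, we have $P(F(y))=P(y)$. By ergodicity of $F$, the group $P(y)$ is almost everywhere equal to a fixed closed subgroup $P$.

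For almost every $\theta$, the continuous function $c_r(\theta,\cdot)$ therefore takes all its values in $P$. As $X$ is connected, Step 2 shows
that $P$ contains an interval, so $P=\R$. Thus $f$ does not depend on $t$. It is then $F$-invariant, and hence constant. This proves that
$\Phi^\tau$ is a $K$-automorphism.

\smallskip
{\it Step 4: minimality.} Let $Y$ be a minimal set of $\Phi^\tau$. The sets $\Phi^t(Y)$ are also minimal for $\Phi^\tau$, so any two of them are
equal or disjoint. Their union is closed and invariant under the flow, so it is $M_r$. The set $\{t\,;\,\Phi^t(Y)=Y\}$ is a closed subgroup of
$\R$ containing $\tau$. If it were $\tau'\Z$ with $\tau'>0$, then $\bigcup_{0\leq t<\tau'/2}\Phi^t(Y)$ would be a $\Phi^\tau$-invariant set carrying
half of the volume. This contradicts Step 3. So the subgroup is $\R$, and $Y=M_r$.

\smallskip
By Abramov's formula, the entropy of $\Phi^\tau$ is $2L(A)|\tau|/\int r$. A linear rescaling of time makes it equal to $h|\tau|$. Finally, if the
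coordinates of $\beta\in\R^d$ are linearly independent over $\mathbb Q$, then $n\mapsto\Phi^{\langle n,\beta\rangle}$ is a $\Z^d$-action with the
required properties. This completes the proof.

\end{document}
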